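\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Aev}{A_{\bar0}}
\newcommand{\Aod}{A_{\bar1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title[$D$-bialgebra structures over unital and Jordan algebras]{$D$-bialgebra structures on power series over unital and Jordan algebras}
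\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Abedin's conjecture that the classical Yang-Baxter equation over a unital, strongly geometrically admissible algebra $A$ has neither trigonometric nor quasi-trigonometric solutions. Geometric admissibility alone turns out to be sufficient.

We then classify the non-triangular topological Jordan bialgebra structures on $A\ps z$ for every finite-dimensional simple Jordan algebra $A$ over an algebraically closed field of characteristic $0$, and likewise for alternative algebras. All of them come from Stolin pairs attached to short gradings of $A$. Examples show that this classification does not extend to all unital, strongly geometrically admissible algebras, and that the admissibility assumptions cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}
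A comultiplication $\delta$ on an algebra $B$ determines a multiplication on $B\oplus B^*$, the classical double. Following Zhelyabin \cite{Zhe97}, one calls $(B,\delta)$ a $D$-bialgebra in a class of algebras if the double belongs to that class. This yields Lie bialgebras as well as their associative, alternative and Jordan counterparts. For a power series algebra one uses the continuous dual and speaks of topological $D$-bialgebras. If $\fg$ is a simple Lie algebra, the doubles of $\fg\ps z$ were determined in \cite{MSZ10}. The Lie bialgebra structures were classified in \cite{AMSZ}, building on \cite{BD82,Sto91a,Sto91b}.

Abedin \cite{Abe23} developed this theory for a finite-dimensional central simple algebra $A$ with an invariant metric. He calls a structure on $A\ps z$ non-degenerate if its double is
\[
D_n(A)=A\ls z\times A[z]/z^nA[z]
\]
with a residue pairing. These are the structures $\delta_r$ defined by solutions
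\begin{equation}\label{eq:r}
r(x,y)=\frac{\lambda(x)y^n\gamma}{x-y}+t(x,y),\qquad \lambda\in\kk\ps z^\times,\quad t\in(A\otimes A)\ps{x,y},
\end{equation}
of the $A$-classical Yang-Baxter equation ($A$-CYBE)
\[
r^{13}r^{12}-r^{12}r^{23}+r^{23}r^{13}=0 .
\]
Here $\gamma\in A\otimes A$ is dual to the metric.

Abedin proved that $n\le2$ if $A$ is geometrically admissible. If $A$ is unital and strongly geometrically admissible, he showed that $r$ is equivalent to a trigonometric, rational, quasi-trigonometric or quasi-rational solution. For matrix algebras he excluded the first and third type and described the other two by Stolin pairs. He conjectured that the first and third type are absent for all unital, strongly geometrically admissible algebras, and he posed the classification problem for Jordan algebras \cite[Introduction and Section 7.6]{Abe23}.

There are related results without spectral parameter. Goncharov and Gubarev \cite[Theorem 6, Remark 5]{GG} showed that a matrix algebra has no Rota-Baxter operator $R$ of weight $1$ with $R+R^*=-1$, and remarked that the same holds for simple Jordan and alternative algebras. In the Jordan case such operators correspond to factorizable bialgebras \cite{LHL}.

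\subsection*{Content and results}
Section \ref{sec:survey} collects the definitions and the results of \cite{Abe23} that we use. In Section \ref{sec:adm} we make both admissibility conditions explicit for unital algebras: the first says that the metric is the trace form, and the second adds that a certain orbit is closed. Section \ref{sec:cat} proves the conjecture under the first condition alone.

\begin{maintheorem}\label{A}
Let $A$ be a unital geometrically admissible algebra over a field of characteristic $0$. The double of a non-degenerate topological $D$-bialgebra $(A\ps z,\delta)$ is isomorphic to $A\ls z$ or to $A\ls z\times A[z]/z^2A[z]$. The $A$-CYBE has no trigonometric and no quasi-trigonometric solutions.
\end{maintheorem}

The proof does not use any structure theory of $A$. It examines the powers of one element of the double, an idea suggested by Gubarev's analysis of $R(1)$ for Rota-Baxter operators $R$ \cite{Gub}.

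A \emph{short grading} is a $\bZ$-grading $A=A_{-1}\oplus A_0\oplus A_1$, possibly trivial. Put $P=A_0\oplus A_1$. A \emph{Stolin pair} for this grading consists of a subalgebra $S\subseteq A$ with $S+P=A$ and a skew-symmetric form $\chi$ on $S$ which is non-degenerate on $S\cap P$ and satisfies
\begin{equation}\label{eq:cocycle}
\chi(ab,c)+\chi(bc,a)+\chi(ca,b)=0 .
\end{equation}
In Section \ref{sec:refined} we attach to each Stolin pair a rational and a quasi-rational solution,
\begin{equation}\label{eq:two}
\frac{\gamma}{x-y}+t(x,y)\qquad\text{and}\qquad\frac{y^2\gamma}{x-y}+t'(x,y),
\end{equation}
where $t,t'$ are polynomials of degree at most one in each variable. We also prove the following theorem there.

\begin{maintheorem}\label{B}
Let $A$ be a unital, strongly geometrically admissible algebra over an algebraically closed field of characteristic $0$. Every non-degenerate topological $D$-bialgebra structure on $A\ps z$ is isomorphic to $\delta_r$, where exactly one of the following holds:
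\begin{enumerate}
\item $r=\gamma/(x-y)+t(x,y)$ for a polynomial $t$;
\item $r$ is the quasi-rational solution of a Stolin pair.
\end{enumerate}
\end{maintheorem}

In Section \ref{sec:jordan} we solve the classification problem for Jordan algebras.

\begin{maintheorem}\label{C}
Let $A$ be a finite-dimensional simple Jordan (resp.\ alternative) algebra over an algebraically closed field of characteristic $0$. Up to isomorphism, the non-triangular topological Jordan (resp.\ alternative) $D$-bialgebra structures on $A\ps z$ are precisely the $\delta_r$, where $r$ is the rational or the quasi-rational solution of a Stolin pair for some short grading of $A$.

In particular, every solution \eqref{eq:r} of the $A$-CYBE is equivalent to one of the form \eqref{eq:two} whose polynomial part has degree at most one in each variable.
\end{maintheorem}

For associative $A$ this is \cite[Theorem C]{Abe23}. The degree bound is the analog of a conjecture of Drinfeld on Lie algebras, treated by Stolin in \cite{Sto91a,Sto91b}. The new difficulty in the Jordan case is that an order need not be contained in a unimodular one. We locate the orders by means of the Kantor-Koecher-Tits construction, whose use for this classification problem was proposed in \cite{Abe23}. A parity argument then shows that the Lagrangian subalgebras in question always lie in unimodular orders. As in \cite{Abe23}, we do not decide when two Stolin pairs give equivalent solutions.

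Section \ref{sec:examples} shows the limits of these theorems. For unital central simple metric algebras in general, every $n\ge0$ occurs, and so do trigonometric solutions. Theorem \ref{B} fails without the word ``strongly''. Finally, there is no bound on the degree of $t$ in Theorem \ref{B}(1) that is independent of $A$.

\subsection*{Notation and conventions}
The field $\kk$ has characteristic $0$. Algebras need not be associative, and subalgebras need not be unital. Throughout, $A$ is a unital central simple algebra of dimension $d<\infty$ with a \emph{metric} $\beta$, i.e.\ a non-degenerate symmetric form satisfying $\beta(ab,c)=\beta(a,bc)$. Since $A$ is central, every symmetric form with the last property is a multiple of $\beta$. The left and right multiplications $L_a$ and $R_a$ are adjoint to each other. We write $G$ for the algebraic group of automorphisms of $A$, and put
\[
\tau(a)=\tfrac1d\tr L_a=\tfrac1d\tr R_a,\qquad u=z^{-1}.
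\]
Scalar extensions of $\beta$ and $\tau$ are denoted by the same letters.

\section{Survey on non-degenerate topological $D$-bialgebras}\label{sec:survey}

\subsection{Manin triples and the $A$-CYBE}\label{sec:manin}
The double of a topological bialgebra $(A\ps z,\delta)$ is the algebra $A\ps z\oplus A\ps z^\vee$, for which the evaluation pairing $\ev$ is a metric and both summands are Lagrangian subalgebras. For $\lambda\in\kk\ps z^\times$, equip $D_n(A)$ with the metric
\[
\langle(a,[a']),(b,[b'])\rangle=\res_{z=0}\big(\beta(a,b)-\beta(a',b')\big)\omega,\qquad \omega=\frac{dz}{z^n\lambda},
\]
and embed $A\ps z$ diagonally. The structure $\delta$ is \emph{non-degenerate} if its double, together with the metric and the subalgebra $A\ps z$, is isomorphic to some $D_n(A)$. It is \emph{triangular} if its double is isomorphic in the same sense to the double of $\delta=0$.

An isotropic subalgebra $W$ with $D_n(A)=A\ps z\oplus W$ will be called a \emph{complement of type $(n,\lambda)$}. It satisfies $W=W^\perp$. Let $W_+$ be its projection to $A\ls z$. The following facts are proved in \cite[Sections 4.4 and 5.3--5.5]{Abe23}.
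\begin{enumerate}
\item Complements of type $(n,\lambda)$ correspond bijectively to solutions \eqref{eq:r} of the $A$-CYBE. These satisfy $r(x,y)=-r^{21}(y,x)$. The space $W_+$ is spanned by the first tensor components of the coefficients of $r$, expanded in powers of $y$.
\item Up to isomorphism, the non-degenerate structures are the comultiplications $\delta_r$ determined by these complements. Two of them are isomorphic if and only if the solutions are \emph{equivalent}, i.e.\ related by a coordinate transformation of $\kk\ps z$ and a gauge transformation in $G(\kk\ps z)$.
\item We have $A\ps z+W_+=A\ls z$ and $\dim(A\ps z\cap W_+)<\infty$. Moreover, $W_+^\perp\subseteq W_+$ with respect to the form $\res_{z=0}\beta(a,b)\omega$.
\end{enumerate}

A solution with $\lambda=1$ and polynomial $t$ is called \emph{rational}, \emph{quasi-trigonometric} or \emph{quasi-rational} if $n=0$, $1$ or $2$ respectively. About the \emph{trigonometric} solutions of \cite[Theorem 6.1]{Abe23} we only need to know that they have type $(0,1)$ and are rational functions of $e^{x/m}$ and $e^{y/m}$ for some $m$.

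\begin{lemma}\label{lem:degree}
Let $\lambda=1$ and $b\ge0$. Then $W_+\subseteq z^bA[u]$ if and only if $t$ has degree at most $b$ in $x$. In this case $t$ has degree at most $\max(b,n-1)$ in $y$.
\end{lemma}

\begin{proof}
The coefficients of $y^n/(x-y)$ lie in $x^{-1}\kk[x^{-1}]$, which gives the first claim. The second follows from skew-symmetry, which reads $t(x,y)+t^{21}(y,x)=\frac{x^n-y^n}{x-y}\gamma$.
\end{proof}

\subsection{Lattices and admissibility}\label{sec:lattices}
An \emph{$A$-lattice} is a subalgebra $V\subseteq A\ls z$ such that $V\cap A\ps z$ and $A\ls z/(V+A\ps z)$ are finite-dimensional. If $O$ is a unital subalgebra of finite codimension in $\{f\in\kk\ls z\mid fV\subseteq V\}$, then $(O,V)$ is a \emph{ringed $A$-lattice}.

By \cite[Section 2.3]{Abe21} and \cite[Section 4.1]{Abe23}, a ringed $A$-lattice determines an integral projective curve $X$, a smooth rational point $p$, and a coherent torsion-free sheaf of algebras $\mathcal A$. The completed stalks of $\mathcal O_X$ and $\mathcal A$ at $p$ are $\kk\ps z$ and $A\ps z$, and their sections over $X\setminus\{p\}$ are $O$ and $V$. In particular, $V$ is a finitely generated $O$-module and $V\otimes_O\kk\ls z=A\ls z$.

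The algebra $A$ is \emph{geometrically admissible} if $\beta(V_\fm,V_\fm)\subseteq O_\fm$ for every ringed $A$-lattice $(O,V)$ and every maximal ideal $\fm$ for which $V_\fm$ is free. Let $\kk$ be algebraically closed. Then $A$ is \emph{strongly geometrically admissible} if, in addition, $V/\fm V\cong A$ whenever this pairing on $V_\fm$ is perfect.

We will use the following consequence of \cite{Pia05}; see \cite[Proposition 6.9(2)]{Abe23}.

\begin{proposition}\label{prop:line}
Let $\kk$ be algebraically closed and let $B$ be a $\kk[z]$-algebra which is free of finite rank. If $B/(z-c)B\cong A$ for all $c\in\kk$, then $B\cong A[z]$.
\end{proposition}

\section{Unital geometrically admissible algebras}\label{sec:adm}

Let $\mu\in\Hom(A\otimes A,A)$ be the multiplication of $A$, and let $\Gamma$ be the group of isometries of $\beta$ which fix $1$.

\begin{proposition}\label{prop:adm}\leavevmode
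\begin{enumerate}
\item $A$ is geometrically admissible if and only if $\beta(a,b)=c\,\tau(ab)$ for some $c\in\kk^\times$.
\item Assume this, and let $\kk$ be algebraically closed. Then $A$ is strongly geometrically admissible if and only if the orbit $\Gamma\mu$ is closed. In that case $G^\circ$ is reductive.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:adm}(1)}
The condition is sufficient, since traces can be computed in a basis of $V_\fm$. Assume conversely that $A$ is geometrically admissible.

Fix a basis $b_1,\dots,b_d$ of $A$. The structure constants of $A$ in the basis $gb_1,\dots,gb_d$ and the numbers $\beta_{ij}=\beta(gb_i,gb_j)$ are regular functions of $g\in\GL(A)$. Let $C$ be the span of the structure constants, and let $C^2$ be the span of their pairwise products. We claim that $\beta_{ij}\in C^2$.

Put $E=C+C^2+\sum\kk\beta_{ij}$ and $R=\kk[u]_{(u)}$. Interpolating through sufficiently many points of $\GL(A)$, we find $g(u)\in\End(A)[u]$ with $g(0)=1$ such that substitution of $g(u)$ embeds $E$ into $R$. Choose $m\ge1$ with $E\cap u^mR=0$ and put
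\[
O'=\kk+u^mC+u^{2m}C^2+u^{3m}R,\qquad V'=\bigoplus_iO'u^mg(u)b_i .
\]
Then $O'$ is a local ring, and $V'$ is an $O'$-algebra containing $u^{4m}R\otimes A$. Hence $O=O'\cap\kk[u]$ and $V=V'\cap A[u]$ form a ringed $A$-lattice. Let $\fm=O\cap u\kk[u]$. Every polynomial with non-zero constant term divides an element of $1+u^{4m}\kk[u]$. Therefore $O_\fm=O'$ and $V_\fm=V'$.

Admissibility now gives
\[
u^{2m}\beta_{ij}\equiv f_0+u^mf_1+u^{2m}f_2\pmod{u^{3m}R}
\]
with $f_0\in\kk$, $f_1\in C$ and $f_2\in C^2$. By the choice of $m$ we obtain successively $f_0=0$, $f_1=0$ and $\beta_{ij}=f_2$. This proves the claim.

The claim provides a linear map $\Phi$ with $\Phi(g\mu\otimes g\mu)=g\beta$ for all $g\in\GL(A)$. It is equivariant on the span of the orbit of $\mu\otimes\mu$, so by complete reducibility we may take it to be equivariant everywhere. By the first fundamental theorem for $\GL(A)$, it is a linear combination of contractions. Thus $\beta(a,b)$ is a linear combination of
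\[
\tr(T_a)\tr(T'_b),\quad\tr(T_aT'_b),\quad\tr(T_{ab}),\quad\tr(T_{ba}),\qquad T,T'\in\{L,R\}.
\]
For $b=1$ each of these is a multiple of $\tau(a)$. Hence $\beta(a,b)=\beta(ab,1)=c\,\tau(ab)$, and $c\ne0$ because $\beta\neq0$. \qed

\medskip
Rescaling $\beta$ amounts to rescaling $\lambda$, and for $n\in\{0,2\}$ this can be undone by rescaling $z$. \emph{For geometrically admissible $A$ we therefore assume from now on that $\beta(a,b)=\tau(ab)$.}

\subsection{Proof of Proposition \ref{prop:adm}(2)}
The group $\Gamma$ is the orthogonal group of $\ker\tau$. Isomorphisms preserve units and trace forms. So, over any algebraically closed extension of $\kk$, a multiplication with unit $1$ and normalized trace form $\beta$ is isomorphic to $\mu$ if and only if it lies in $\Gamma\mu$.

Suppose that $\Gamma\mu$ is not closed. The Hilbert-Mumford criterion \cite[Theorem 1.4]{Kem78} gives a cocharacter $\nu$ of $\Gamma$ such that $\mu_0=\lim_{u\to0}\nu(u)^{-1}\mu$ exists and lies outside $\Gamma\mu$. Then $V=\nu(u)A[u]$ is an $A$-lattice on which $\beta$ is a perfect $\kk[u]$-valued pairing. The algebra $V/uV$ has multiplication $\mu_0$, so it is not isomorphic to $A$.

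Suppose that $\Gamma\mu$ is closed, and let $V_\fm$ be free with perfect pairing. Then $1\in V_\fm$, because $\beta(1,V_\fm)=\tau(V_\fm)\subseteq O_\fm$. Normalization and completion give an injective local homomorphism $O_\fm\to\kk\ps s$. Using orthonormal bases which begin with $1$, we identify $V_\fm\otimes_{O_\fm}\kk\ps s$ with $A\ps s$ as a module. Its multiplication $\mu(s)$ is isomorphic to $\mu$ over the algebraic closure of $\kk\ls s$, since $V\otimes_O\kk\ls z=A\ls z$. So the generic point of $\mu(s)$ lies in $\Gamma\mu$, and hence so does $\mu(0)$. This means $V/\fm V\cong A$.

Finally, $G$ is the stabilizer of $\mu$ in $\Gamma$. If the orbit is closed, $G^\circ$ is reductive by Matsushima's criterion. \qed

\begin{remark}\label{rem:examples}
Simple Jordan and associative algebras are strongly geometrically admissible by \cite[Corollary 6.8]{Abe23}. So are the octonions. Indeed, their metric is the trace form, and every multiplication in the closure of $\Gamma\mu$ defines an eight-dimensional unital composition algebra, which is unique up to isomorphism.
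\end{remark}

\section{Absence of (quasi-)trigonometric solutions}\label{sec:cat}

\subsection{The categorization theorem}
We will deduce Theorem \ref{A} from the following statement.

\begin{theorem}\label{thm:cat}
Let $A$ be geometrically admissible and let $W$ be a complement of type $(n,\lambda)$. Then $n\in\{0,2\}$. After a coordinate transformation we have $\lambda=1$ and
\begin{equation}\label{eq:cat}
\tau(W_+)\subseteq\kk[u],\qquad u^{2-n}\kk[u]W_+\subseteq W_+ .
\end{equation}
If $n=0$ and $\lambda$ is constant, this transformation is a rescaling of $z$.
\end{theorem}

The unit enters through a lemma on polynomials.

\begin{lemma}\label{lem:poly}
Let $a\ne b$ be scalars, and let $\psi\colon\kk[\xi]\to\kk$ be a linear form which vanishes on a non-zero ideal. If
\[
\psi\big(p(\xi+a)-p(\xi+b)\big)=0\qquad\text{for all }p\in\xi^2\kk[\xi],
\]
then $\psi(1)=0$.
\end{lemma}

\begin{proof}
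We may assume that $\kk$ is algebraically closed. Let $f$ generate the ideal and let $m=\max(2,\deg f)$. Let $\Sigma$ consist of $0$ and the numbers $\rho+a$ and $\rho+b$, where $\rho$ runs through the roots of $f$. Choose a polynomial $p$ such that, for each $\sigma\in\Sigma$,
\[
p\equiv\begin{cases}\xi-\sigma&\text{if }\sigma\in\bZ(a-b),\\0&\text{otherwise}\end{cases}\qquad\pmod{(\xi-\sigma)^m}.
\]
The numbers $\rho+a$ and $\rho+b$ always fall under the same case. Hence $f$ divides $p(\xi+a)-p(\xi+b)$. On the other hand $p-\xi\in\xi^2\kk[\xi]$. Therefore
\[
0=\psi\big(p(\xi+a)-p(\xi+b)\big)=\psi\big((\xi+a)-(\xi+b)\big)=(a-b)\psi(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:cat}}
Let $O$ be the ring of all multipliers of the $A$-lattice $W_+$, and let $\widetilde O\subseteq\kk\ls z$ be its normalization. By Section \ref{sec:lattices}, we have $\widetilde O\cap\kk\ps z=\kk$, and $\widetilde OW_+$ is a projective $\widetilde O$-module of rank $d$. It is an ideal of the algebra $V=\widetilde OW_++\widetilde O1$. Hence for $a\in V$ the characteristic polynomial of $L_a$ has coefficients in $\widetilde O$. In particular, $\tau(V)\subseteq\widetilde O$.

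Choose $h\in W_+$ with $h\in z^{-1}1+A\ps z$. Then $v=\tau(h)\in\widetilde O$ has a simple pole, so $\widetilde O=\kk[v]$. As in \cite[Section 4.6]{Abe23}, consider $q=dv/\omega=z^n\lambda v'$. For $f\in\kk[v]$ and $a,b\in W_+$ we have
\[
\res_{z=0}\beta(qfa,b)\omega=\res_{z=0}f\tau(ab)\,dv=0 .
\]
Consequently
\begin{equation}\label{eq:q}
q\,\kk[v]W_+\subseteq W_+^\perp\subseteq W_+ ,
\end{equation}
so $q\in\kk[v]$. Comparing orders at $z=0$, we see that $n\le2$ and that $q$ is a polynomial of degree $2-n$ in $v$.

We need two more observations. First, let $l\in V\cap A\ps z$. Then the characteristic polynomial of $L_l$ has coefficients in $\widetilde O\cap\kk\ps z=\kk$. For the same reason
\[
\psi_l(p)=\tau\big(p(L_l)1\big),\qquad p\in\kk[\xi],
\]
takes values in $\kk$. So $\psi_l$ is a linear form which vanishes on a non-zero ideal and satisfies $\psi_l(1)=1$.

Second, let $w\in W$ and $p\in\xi^2\kk[\xi]$. Then $p(L_w)1=ww'$ for some $w'\in W$, and hence
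\begin{equation}\label{eq:iso}
\langle p(L_w)1,1\rangle=\langle w,w'\rangle=0 .
\end{equation}

\subsubsection{The case $n=1$}
Decomposing $(1,0)\in D_1(A)$, we find $l\in A\ps z$ such that $w=(l+1,[l])\in W$. Then $l\in V$, and \eqref{eq:iso} reads
\[
\lambda(0)^{-1}\psi_l\big(p(\xi+1)-p(\xi)\big)=0 .
\]
This contradicts Lemma \ref{lem:poly}.

\subsubsection{The case $n=0$}
Write $q=c(v-a)(v-b)$ with $a,b$ in an algebraic closure of $\kk$, and suppose that $a\ne b$. Put $l=h-v1\in V\cap A\ps z$. For $p\in\xi^2\kk[\xi]$ we have $\tau(p(L_h)1)=F(v)$, where the polynomial $F$ is obtained by applying $\psi_l$ to $p(\xi+v)$ in the variable $\xi$. The point $z=0$ is $v=\infty$. So \eqref{eq:iso} and the residue theorem give
\[
0=\res_{v=\infty}\frac{F(v)\,dv}{c(v-a)(v-b)}=-\frac{\psi_l\big(p(\xi+a)-p(\xi+b)\big)}{c(a-b)} .
\]
This again contradicts Lemma \ref{lem:poly}. Hence $a=b\in\kk$.

The new coordinate $\widetilde z=-1/(c(v-a))$ satisfies $d\widetilde z=\omega$, $\kk[v]=\kk[\widetilde z^{-1}]$ and $q=c^{-1}\widetilde z^{-2}$. So \eqref{eq:cat} follows from $\tau(V)\subseteq\kk[v]$ and \eqref{eq:q}. If $\lambda$ is constant, then $\widetilde z=z/\lambda$.

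\subsubsection{The case $n=2$}
Now $q\in\kk^\times$. The coordinate $\widetilde z=-q/v$ satisfies $\widetilde z^{-2}d\widetilde z=\omega$, and \eqref{eq:cat} follows as before. \qed

\subsection{Proof of Theorem \ref{A}}
Only the trigonometric solutions remain to be excluded. The complement $W$ of such a solution lies in $A\otimes\kk(e^{z/m})$, and $\lambda$ is constant. Theorem \ref{thm:cat} gives
\[
\tau(W)\subseteq\kk(e^{z/m})\cap\kk[z^{-1}]=\kk .
\]
This is impossible, since $W$ meets $z^{-1}1+A\ps z$. \qed

\section{Refined categorization}\label{sec:refined}

In this section $\kk$ is algebraically closed and $A$ is strongly geometrically admissible.

\subsection{The solutions of a Stolin pair}\label{sec:stolin}
The following construction is that of \cite{Sto91a} and \cite[Sections 7.4--7.5]{Abe23}, written for an arbitrary short grading. Since $\beta$ is the trace form, it pairs $A_i$ with $A_{-i}$, so $P^\perp=A_1$. Equip $A[\epsilon]$, where $\epsilon^2=0$, with the metric given by the coefficient of $\epsilon$ in $\beta$. Its Lagrangian subspaces are the spaces
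\[
U(S,\chi)=\{a+\epsilon b\mid a\in S,\ \beta(b,\cdot)|_S=\chi(a,\cdot)\},
\]
where $S\subseteq A$ is a subspace and $\chi$ is a skew-symmetric form on $S$.

Such a space is a subalgebra if and only if
\[
\beta(b_1,a_2a_3)+\beta(b_2,a_3a_1)+\beta(b_3,a_1a_2)=0
\]
for any three of its elements $a_i+\epsilon b_i$. For $a_1=0$ this says that $S$ is a subalgebra, and then the general condition is \eqref{eq:cocycle}. Next, $U(S,\chi)\cap\epsilon P^\perp=0$ if and only if $S+P=A$. An element $a\in S\cap P$ lifts to $U(S,\chi)\cap(P\oplus\epsilon P^\perp)$ if and only if $\chi(a,S\cap P)=0$. So Stolin pairs correspond exactly to the Lagrangian subalgebras complementary to $P\oplus\epsilon P^\perp$.

Put $N=\bigoplus_iz^iA_i[u]$. Then
\[
N+A\ps z=A\ls z,\qquad N\cap A\ps z=A_0\oplus A_1\oplus zA_1 .
\]

For type $(0,1)$ we have $N^\perp=u^2N$. Identify $N/u^2N$ with $A[\epsilon]$ by $u\mapsto\epsilon$ and $z^ia\mapsto a$ for $a\in A_i$. This maps $N\cap A\ps z$ isomorphically onto $P\oplus\epsilon P^\perp$. Hence the complements contained in $N$ are precisely the preimages of the spaces $U(S,\chi)$ of Stolin pairs.

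For type $(2,1)$ we have $N^\perp=N$. If $W_+\subseteq N$, then $N\times0\subseteq W^\perp=W$. So $W=N\times U$ for a Lagrangian subalgebra $U\subseteq A[\epsilon]$, where now $\epsilon=[z]$. Again $N\cap A\ps z$ maps isomorphically onto $P\oplus\epsilon P^\perp$. Hence the complements with $W_+\subseteq N$ are precisely the spaces $N\times U(S,\chi)$ for Stolin pairs $(S,\chi)$.

The corresponding solutions are the \emph{rational} and the \emph{quasi-rational solution of $(S,\chi)$}. Since $N\subseteq zA[u]$, Lemma \ref{lem:degree} gives the degree bound stated after \eqref{eq:two}.

\subsection{Unimodular lattices}
For an $A$-lattice $V$ put $V^\#=\{a\in A\ls z\mid\beta(a,V)\subseteq\kk[u]\}$. We call $V$ \emph{unimodular} if $V=V^\#$.

\begin{lemma}\label{lem:unimodular}
Let $W$ be a complement of type $(0,1)$ or $(2,1)$. If $W_+$ lies in a unimodular $A$-lattice $V$, then the solution of $W$ is gauge equivalent to a solution of a Stolin pair.
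\end{lemma}

\begin{proof}
The $\kk[u]$-algebra $V$ is free, and all its fibers are isomorphic to $A$ by strong admissibility. Proposition \ref{prop:line} gives $V=gA[u]$ with $g\in G(\kk\ls z)$. Multiplying on the right by an element of $G(\kk)$, we may assume that $g\in G^\circ(\kk\ls z)$.

The group $G^\circ$ is reductive, so there is a Birkhoff decomposition $g=g_+\nu(z)g_-$ with $g_+\in G^\circ(\kk\ps z)$, $g_-\in G^\circ(\kk[u])$ and a cocharacter $\nu$. After the gauge transformation $g_+^{-1}$ we have $V=\bigoplus_iz^iA_i[u]$, where $A=\bigoplus_iA_i$ is the grading defined by $\nu$. The equality $V+A\ps z=A\ls z$ forces $A_i=0$ for $i<-1$. Since $A_i$ is dual to $A_{-i}$, the grading is short, and Section \ref{sec:stolin} applies.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $W$ be a complement. By Theorem \ref{thm:cat} we may assume that $n\in\{0,2\}$, that $\lambda=1$, and that \eqref{eq:cat} holds. Then $V=\kk[u]W_+$ is an $A$-lattice with $V\subseteq V^\#$. Since $\res_{z=0}u^2\kk[u]\,dz=0$, we also have
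\[
u^{2-n}V^\#\subseteq W_+^\perp\subseteq V .
\]
If $n=2$, then $V$ is unimodular, and Lemma \ref{lem:unimodular} gives case (2).

Let $n=0$. Then $\beta$ is perfect on $V$ away from $u=0$. So the sheaf of algebras on $\mathbb P^1$ attached to $(\kk[u],V)$ has fiber $A$ at every closed point of $\operatorname{Spec}\kk[z]$. By Proposition \ref{prop:line}, its algebra of sections $B\subseteq A\ps z$ over this affine line is isomorphic to $A[z]$. Completing the isomorphism gives $\varphi\in G(\kk\ps z)$ with $\varphi(B)=A[z]$. Now $\varphi(V)$ is a finitely generated $\kk[u]$-submodule of $\varphi(B)[z^{-1}]=A[z,z^{-1}]$. It therefore lies in some $z^bA[u]$, and Lemma \ref{lem:degree} gives case (1).

The two cases exclude each other because $D_0(A)\not\cong D_2(A)$. \qed

\section{Classification of Jordan and alternative $D$-bialgebra structures}\label{sec:jordan}

\subsection{Non-triangular structures are non-degenerate}
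For an algebra $D$, let $D^+$ be the same space with the product $\frac12(xy+yx)$. One calls $D$ a \emph{non-commutative Jordan algebra} if it is flexible and $D^+$ is a Jordan algebra. Flexibility implies that every $\ad_x=L_x-R_x$ is a derivation of $D^+$. Jordan algebras and alternative algebras belong to this class. In the next result $\kk$ need not be algebraically closed.

\begin{proposition}\label{prop:double}
If the double $D$ of $(A\ps z,\delta)$ is a non-commutative Jordan algebra, then $\delta$ is triangular or non-degenerate.
\end{proposition}

\begin{proof}
Put $B=A\ps z$ and identify $\kk\ps z$ with $\kk\ps z1\subseteq B$. The operators $J_x=\frac12(L_x+R_x)$ are self-adjoint. The operators $\ad_x$ and $[J_x,J_y]$ are skew-adjoint derivations of $D^+$.

\emph{Step 1: $D$ is a unital $\kk\ps z$-algebra.} Suppose that an operator $\Phi$ on $D$ is self-adjoint or skew-adjoint, vanishes on $B$, and commutes with $J_z$. Then $\Phi=0$. Indeed, $\Phi(D)\subseteq B^\perp=B$, while $J_z$ is locally nilpotent on $D/B=B^\vee$ and injective on $B$. Note that a derivation of $D^+$ which vanishes on $B$ automatically commutes with $J_z$.

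Let $f\in\kk\ps z$, $a\in B$ and $x\in D$. The observation gives first $[J_f,J_a]=0$ and $\ad_f=0$. It then applies to $J_1-\mathrm{id}$ and to $J_fJ_a-J_{fa}$, so these vanish too. Hence $[J_f,J_x]a=(J_fJ_a-J_{fa})x=0$, and the observation gives $[J_f,J_x]=0$. Finally $[\ad_x,J_f]=J_{\ad_xf}=0$. So $L_f=R_f=J_f$ commutes with all multiplications of $D$.

\emph{Step 2: the algebra $D$.} The $\kk\ps z$-torsion submodule $T\subseteq D$ is an ideal, and it embeds into $D/B=B^\vee$. Its image is the annihilator of the ideal $B\cap T^\perp$ of $B$. Since $A$ is unital and central simple, this ideal is $0$ or $z^nB$ for some $n\ge0$.

In the first case $D=B\oplus T$, and $T\cong B^\vee$ is a divisible torsion module. This forces $T\cdot T=0$ and $\ev(T,T)=0$, so $\delta$ is triangular.

In the second case $z^nT=0$ and $\dim T=nd$. The algebra $D/T$ lies between $B$ and $D[z^{-1}]=A\ls z$. Its quotient by $B$ is $B^\vee/T$, which is isomorphic to $A\ls z/B$ as a module. Comparing the dimensions of the kernels of $z^j$ for all $j$, we get $D/T=A\ls z$. Hence $D=z^nD+T$, and $z^nD\cap T=z^nT=0$. Thus $D=A\ls z\times T$. The projection $B\to T$ is surjective because $D/B$ is divisible. By dimension its kernel is $z^nB$. So $D=D_n(A)$, with $B$ embedded diagonally.

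\emph{Step 3: the metric.} Write $D=A\otimes R$ with $R=\kk\ls z\times\kk[z]/(z^n)$. For $\rho\in R$ the form $(a,b)\mapsto\ev(a\otimes\rho,b\otimes1)$ on $A$ is symmetric and associative. So it equals $\ell(\rho)\beta$ for a linear form $\ell$ on $R$, and
\[
\ev(a\otimes\rho,b\otimes\rho')=\ev(ab\otimes\rho\rho',1)=\beta(a,b)\ell(\rho\rho').
\]
The form $\ell$ vanishes on the diagonal copy of $\kk\ps z$, which contains $z^n\kk\ps z\times0$. Therefore $\ell(f,[g])=\res_{z=0}(f-g)\omega$ for some $\omega\in z^{-n}\kk\ps z\,dz$. If $\omega$ were in $z^{1-n}\kk\ps z\,dz$, then $(z^{n-1},0)$ would lie in $B^\perp$ but not in $B$. Hence $\omega=dz/(z^n\lambda)$ with $\lambda\in\kk\ps z^\times$.
\end{proof}

\subsection{Orders in simple Jordan algebras}
From now on $\kk$ is algebraically closed. An \emph{order} is a $\kk\ps u$-subalgebra of $A\ls u$ which is a free module of rank $d$. It is \emph{unimodular} if it equals its dual with respect to $\beta$. Orders in Jordan algebras were studied by Knebusch \cite{Kne65} and Racine \cite{Rac73}. We derive what we need directly.

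Let $A$ be a simple Jordan algebra. Fix a maximal torus $T\subseteq G$ with weight decomposition $A=\bigoplus_\alpha A_\alpha$. Each $x\in X_*(T)\otimes\bQ$ defines an order
\[
M_x=\bigoplus_\alpha u^{\lceil-\alpha(x)\rceil}A_\alpha\ps u ,
\]
which is unimodular if all $\alpha(x)$ are integers.

\begin{lemma}\label{lem:KKT}
Every order $M$ is conjugate under $G(\kk\ls u)$ to a subalgebra of some $M_x$.
\end{lemma}

\begin{proof}
We may assume that $1\in M$. The Kantor-Koecher-Tits algebra
\[
\fg=(\mathfrak{sl}_2\otimes A)\oplus[L_A,L_A]
\]
is a simple Lie algebra \cite[Chapter VIII]{Jac68}. If $e,h,f$ is the standard basis of $\mathfrak{sl}_2=\mathfrak{sl}_2\otimes1$, then $A=e\otimes A$ is the $2$-eigenspace of $\ad h$, and its product is $ab=\frac12[[a,f],b]$.

Let $H$ be the adjoint group of $\fg$. Let $K\subseteq H(\kk\ls u)$ be generated by the elements $\exp(c\ad\xi)$, where $c\in\kk$ and $\xi\in(e\otimes M)\cup\{f\}$. This group is bounded, since it preserves the $\kk\ps u$-lattice $(\mathfrak{sl}_2\otimes M)\oplus[L_M,L_M]$.

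By the Bruhat-Tits fixed point theorem, $K$ fixes the barycenter of a facet of the building of $H$. This point is conjugate to a rational point of the standard apartment, which becomes a translate of the origin after a ramified extension; see \cite[Sections 2.3, 2.6, 3.8]{Tit79}. Explicitly, there are $m\ge1$, a cocharacter $\eta$ of $H$ and $g_0\in H(\kk\ls u)$ such that
\[
\iota K\iota^{-1}\subseteq H(\kk\ps s),\qquad\text{where } s^m=u\text{ and }\iota=\eta(s)g_0 .
\]
Let $\zeta$ be a primitive $m$-th root of unity and put $\rho=\eta(\zeta)$. Then $\iota(\zeta s)=\rho\iota(s)$. Since $\exp(c\ad\iota\xi)$ is polynomial in $c$ and preserves $\fg\ps s$, the map $\iota$ sends $e\otimes M$ and $\mathfrak{sl}_2$ into
\[
\prod_{j\ge0}s^j\fg_j,\qquad\fg_j=\ker(\rho-\zeta^j).
\]

We may assume that $\iota(\mathfrak{sl}_2)\subseteq\fg_0$. Indeed, suppose that $\iota|_{\mathfrak{sl}_2}$ is constant modulo $s^j$, where $j\ge1$. Its coefficient of $s^j$ is then a $1$-cocycle with values in $\fg_j$. By Whitehead's lemma it can be removed by composing $\iota$ with an element of $\exp(s^j\ad\fg_j)$. These corrections converge and preserve the properties above.

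Let $A'\subseteq\fg$ be the $2$-eigenspace of $\ad\iota h$, with the product $\frac12[[a,\iota f],b]$. Then $\iota$ restricts to an isomorphism $A\ls s\to A'\ls s$. Since $\kk$ is algebraically closed, $A'\cong A$. After identifying the two, we obtain $g\in G(\kk\ls s)$ and $\sigma=\rho|_{A'}\in G(\kk)$ with
\[
gM\subseteq A\ps s,\qquad g(\zeta s)=\sigma g(s),\qquad\sigma^m=1 .
\]
The points $g(s)$ and $g(\zeta s)$ lie in the same component of $G$, so $\sigma\in G^\circ$. After conjugation we have $\sigma=\nu(\zeta)$ for a cocharacter $\nu$ of $T$. Then $\nu(s)^{-1}g$ lies in $G(\kk\ls u)$, and it maps $M$ into $A\ls u\cap\nu(s)^{-1}A\ps s=M_{\nu/m}$.
\end{proof}

If all $\alpha(x)$ lie in $\frac12\bZ$, we obtain a $\bZ/2$-grading $A=\Aev\oplus\Aod$, where $\Aev$ is the sum of the $A_\alpha$ with $\alpha(x)\in\bZ$. For a space $E$ with a non-degenerate symmetric or alternating form, let $\mathrm H(E)$ be the Jordan algebra of self-adjoint operators.

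\begin{lemma}\label{lem:vertex}
In Lemma \ref{lem:KKT} we can choose $x$ such that either $M_x$ is unimodular, or all $\alpha(x)$ lie in $\frac12\bZ$ and one of the following holds.
\begin{enumerate}
\item[(a)] $A=\mathrm H(E'\perp E'')$, $\Aev=\mathrm H(E')\times\mathrm H(E'')$ and $\Aod\cong E'\otimes E''$. Up to non-zero scalars, $(a',a'')\in\Aev$ acts on $\Aod$ as $a'\otimes1+1\otimes a''$, and $\beta|_{\Aod}$ is the product form.
\item[(b)] $A$ is the Albert algebra, $\Aev=\kk\times(\kk\oplus E)$ is the product of $\kk$ and the spin factor of a nine-dimensional quadratic space $E$, and $\Aod$ is the $16$-dimensional spinor module of $\operatorname{Spin}(E)\subseteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the arrangement of hyperplanes $\alpha(x)\in\bZ$, where $\alpha\ne0$. Moving $x$ within the closure of its facet can only enlarge $M_x$. So we may assume that $x$ is a vertex, i.e.\ that the weights which are integral at $x$ span $X^*(T)\otimes\bQ$. We now use the classification of simple Jordan algebras \cite{Jac68}. The case $A=\kk$ is trivial.

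For a spin factor the non-zero weights are the $\pm\varepsilon_i$. For $\mathrm M_m(\kk)^+$ they are the $\varepsilon_i-\varepsilon_j$. In both cases all weights are integral at a vertex.

For $\mathrm H(E)$ the non-zero weights are among $\pm\varepsilon_i\pm\varepsilon_j$, $\pm2\varepsilon_i$ and $\pm\varepsilon_i$. For the Albert algebra they are the $24$ short roots of $F_4$. These form a system of type $D_4$, so we may write them as $\pm\varepsilon_i\pm\varepsilon_j$ with $i<j\le4$. In both cases all coordinates $x_i=\varepsilon_i(x)$ lie in $\frac12\bZ$. Indeed, suppose that $x_i\notin\frac12\bZ$. Put $y_j=\pm1$ if $x_j\equiv\pm x_i$ modulo $\bZ$, and $y_j=0$ otherwise. Then every weight which is integral at $x$ vanishes on $y\neq0$, a contradiction.

For $\mathrm H(E)$, let $E'$ be the sum of the weight spaces of $E$ on which $x$ is integral, and let $E''$ be the sum of the others. This gives (a).

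For the Albert algebra, the spanning condition forces the number of integral coordinates to be $0$, $2$ or $4$. If it is $0$ or $4$, all weights are integral. If it is $2$, then $\dim\Aev=3+8$. So the grading comes from an involution with an $11$-dimensional fixed algebra. Such an involution is the Peirce reflection in a primitive idempotent \cite[Chapter IX]{Jac68}, which gives (b).
\end{proof}

In cases (a) and (b), let $s^2=u$. Multiplying $A_\alpha$ by $s^{2\alpha(x)}$ identifies $A\ls u$, together with $\beta$, with
\begin{equation}\label{eq:twisted}
\mathcal L=\Aev\ls u\oplus s\Aod\ls u\subseteq A\ls s .
\end{equation}
It identifies $M_x$ with $\mathcal L_0$, where $\mathcal L_j=\mathcal L\cap s^jA\ps s$.

\begin{remark}
The order $\mathcal L_0$ need not lie in a unimodular order. In case (a), take $\dim E'=1$ and $\dim E''=2$. An order containing $\Aev$ splits along \eqref{eq:twisted}. Its second summand is stable under $\mathrm H(E'')$, so it equals $su^j\Aod\ps u$ for some $j$. This is never self-dual.
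\end{remark}

\subsection{A parity argument}

\begin{lemma}\label{lem:parity}
Let $E'$ and $E''$ be finite-dimensional spaces with non-degenerate forms, both symmetric or both alternating. Let $S$ be a set of pairs $(a',a'')$ of self-adjoint operators. If $E'\otimes E''$ has a Lagrangian subspace which is stable under all $a'\otimes1+1\otimes a''$, then $E'$ or $E''$ has an $S$-stable Lagrangian subspace.
\end{lemma}

\begin{proof}
We work with modules over the free Lie algebra on $S$. For a module $Y$, let $Y^\dagger$ be the dual space, with the generators acting by their transposes. The functor $\dagger$ is exact and commutes with tensor products. Call $Y$ self-dual if $Y\cong Y^\dagger$. By assumption the class of $E'\otimes E''$ in the Grothendieck ring has the form $\xi+\xi^\dagger$.

Choose a maximal isotropic submodule $Y\subseteq E'$ and put $F'=Y^\perp/Y$. Then $[E']=[F']+[Y]+[Y]^\dagger$. Define $F''$ in the same way. The class of $F'\otimes F''$ again has the form $\xi+\xi^\dagger$. So every self-dual simple module has even multiplicity in $F'\otimes F''$. We have to show that $F'=0$ or $F''=0$. Suppose that both are non-zero.

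The module $F'$ has no non-zero isotropic submodule. Hence it is an orthogonal sum of self-dual simple modules. These are pairwise non-isomorphic: by Schur's lemma the forms on two isomorphic summands would be proportional, and the graph of a suitable isomorphism would be isotropic. The same holds for $F''$.

The Lie algebra $\mathfrak l$ generated by $S$ on $F'\oplus F''$ acts semisimply, so it is reductive. On $\mathfrak l$-modules, $\dagger$ is the usual dual twisted by the automorphism $a\mapsto-a^*$, where $a^*$ is the adjoint of $a$. Choose a Cartan subalgebra and a total order on its dual which is compatible with addition. This determines the positive roots. Let $\lambda'$ and $\lambda''$ be the largest weights of $F'$ and $F''$. Each has multiplicity one and is the highest weight of a self-dual simple summand. So the Cartan product of these two summands, which is the simple module of highest weight $\lambda'+\lambda''$, occurs exactly once in $F'\otimes F''$. Cartan products commute with duals and with twists by automorphisms, so this module is self-dual. This is a contradiction.
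\end{proof}

\subsection{Lagrangian subalgebras lie in unimodular orders}

\begin{proposition}\label{prop:order}
Let $A$ be a simple Jordan or alternative algebra, and let $W\subseteq z^bA[u]$ be a complement of type $(0,1)$. Then $W$ is contained in a unimodular order of $A\ls u$.
\end{proposition}

On $A[u,u^{-1}]$, the metric of type $(0,1)$ is the coefficient of $u$ in $\beta$. Use the same form on $A\ls u$. We have $u^{b+2}A[u]\subseteq W\subseteq u^{-b}A[u]$. So the $u$-adic closure $\widehat W$ of $W$ is a Lagrangian subalgebra of $A\ls u$. It lies in the order $M=\kk\ps u\widehat W+\kk\ps u1$.

\subsubsection{Proof for Jordan algebras}
By Lemma \ref{lem:vertex} we may assume that $\widehat W\subseteq\mathcal L_0$ and that we are in case (a) or (b). Let $S$ be the image of $\widehat W$ in $\mathcal L_0/\mathcal L_1=\Aev$. Let $U$ be the image of $\widehat W\cap\mathcal L_1$ in $\mathcal L_1/\mathcal L_2=\Aod$. Then $SU\subseteq U$. Since $\mathcal L_j^\perp=\mathcal L_{3-j}$ and $\widehat W$ is Lagrangian, $U$ is Lagrangian in $\Aod$.

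We claim that there is a $\bZ$-grading $A=\bigoplus_{i=-2}^2A^{(i)}$ with
\begin{equation}\label{eq:grading}
\Aod=A^{(-1)}\oplus A^{(1)},\quad\Aev=A^{(-2)}\oplus A^{(0)}\oplus A^{(2)},\quad S\subseteq A^{(0)}\oplus A^{(2)} .
\end{equation}

In case (a), Lemma \ref{lem:parity} gives an $S$-stable Lagrangian subspace $Y$, say in $E'$. Give $Y$ degree $1$, a complementary Lagrangian subspace of $E'$ degree $-1$, and $E''$ degree $0$. The induced grading of $A$ satisfies \eqref{eq:grading}.

In case (b), let $E_S$ be the projection of $S$ to $E$. The two scalar summands of $\Aev$ act on $\Aod$ by scalars, and $E$ acts by Clifford multiplication. So $U$ is stable under Clifford multiplication by $E_S$. Suppose that $E_S^\perp$ contains no isotropic line. Then it is non-degenerate of dimension at most one, so $E_S$ contains a non-degenerate subspace of dimension eight. The Clifford algebra of that subspace is $\mathrm M_{16}(\kk)$, which cannot preserve the eight-dimensional space $U$. Hence $E_S\subseteq\ell^\perp$ for an isotropic line $\ell$. There is a cocharacter of $\operatorname{Spin}(E)$ with weights $2,0,-2$ on $\ell$, $\ell^\perp/\ell$, $E/\ell^\perp$. It has weights $\pm1$ on the spinors, so its grading satisfies \eqref{eq:grading}.

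Now $\bigoplus_is^{-i}A^{(i)}\ps u$ is a unimodular order in $\mathcal L$. By \eqref{eq:grading} it contains $S+\mathcal L_1$, and hence it contains $\widehat W$. \qed

\subsubsection{Proof for alternative algebras}
Here $A$ is a matrix algebra or the octonion algebra, and $M$ itself lies in a unimodular order. For $A=\mathrm M_m(\kk)$, take the endomorphism ring of the lattice $M\cdot\kk\ps u^m$.

For the octonions the statement goes back to \cite{BS59}. It also follows from Lemma \ref{lem:vertex}, as we now show. The order $M$ is stable under conjugation, since $a+\bar a=2\tau(a)\in\kk\ps u$. So the hermitian matrices $\mathrm H_3(M)$ form an order of the Albert algebra over $\kk\ls u$. This order contains the six-dimensional simple algebra $\mathrm H_3(\kk)$, so it has no unital homomorphism to $\kk$. This excludes case (b). Hence $\mathrm H_3(M)$ lies in a unimodular order $M'$.

Since $M'$ contains $\mathrm H_3(\kk)$, it is the orthogonal sum of its Peirce components. The rule $2a[ij]\cdot b[jk]=(ab)[ik]$ for distinct $i,j,k$ shows that its off-diagonal entries range over a single order $M''\supseteq M$, which is stable under conjugation. The order $M''$ is unimodular because $M'$ is. \qed

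\subsection{Proof of Theorem \ref{C}}
Every Stolin pair gives two complements by Section \ref{sec:stolin}. The corresponding doubles $D_0(A)$ and $D_2(A)$ are Jordan (resp.\ alternative) algebras. They are not isomorphic to the double of $\delta=0$, which has no direct factor $A\ls z$.

Conversely, let $\delta$ be non-triangular. It is non-degenerate by Proposition \ref{prop:double}. By Remark \ref{rem:examples} and Theorem \ref{B}, only the case of a rational solution remains. Its complement $W$ lies in a unimodular order $M'$ by Lemma \ref{lem:degree} and Proposition \ref{prop:order}. Then $M'\cap A[u,u^{-1}]$ is a unimodular $A$-lattice containing $W$, and Lemma \ref{lem:unimodular} completes the proof. \qed

\begin{remark}
For a spin factor $A=\kk\oplus E$ the list is completely explicit. A short grading is given by two dual isotropic subspaces $A_{\pm1}\subseteq E$. In a Stolin pair we have $1\notin S$, since otherwise \eqref{eq:cocycle} would give $\chi(1,\cdot)=0$. Write $a^2=2\tau(a)a-Q(a)1$. A subspace $S$ not containing $1$ is a subalgebra if and only if $Q|_S=0$. In that case $ab=\tau(a)b+\tau(b)a$ on $S$, and every skew-symmetric form satisfies \eqref{eq:cocycle}. So a Stolin pair is just a $Q$-isotropic subspace $S$ with $S+P=A$, together with a skew-symmetric form which is non-degenerate on $S\cap P$.
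\end{remark}

\section{Necessity of the assumptions}\label{sec:examples}

\subsection{Unitality alone does not imply Theorem \ref{A}}
Let $n\ge2$, and let $A$ have the basis $e_{-1},\dots,e_{n-1}$. Put $e_ie_j=e_{i+j}$ if $-1\le i+j\le n-1$, and $e_ie_j=0$ otherwise. Then $e_0$ is the unit, and $\beta(e_i,e_j)=\delta_{i+j,n-2}$ is a metric. Repeated multiplication by $e_{-1}$ shows that a non-zero ideal contains $e_{-1}$, and hence $e_1e_{-1}=1$. So $A$ is simple.

The subspace
\[
W=\Big(\bigoplus_ie_iz^i\kk[u]\Big)\times\Big(\bigoplus_ie_i\,z^{i+1}\kk[z]/z^n\kk[z]\Big)\subseteq D_n(A)
\]
is an isotropic subalgebra for $\lambda=1$. It is complementary to $A\ps z$, as one sees for each $e_i$ separately. Thus every $n\ge2$ occurs.

For $n=3$ the algebra $A$ is the direct sum of the isotropic subalgebras $A_-=\kk e_{-1}\oplus\kk e_0$ and $A_+=\kk e_1\oplus\kk e_2$. So $(A_-\oplus uA[u])\times A_+$ is a complement of type $(1,1)$. Its solution $r=y\gamma/(x-y)+t$ has constant $t$ by Lemma \ref{lem:degree}. It is quasi-trigonometric, and $r(e^x,e^y)$ is trigonometric.

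\subsection{Theorem \ref{B} needs strong admissibility}\label{sec:pencil}
The next two examples use pencils of multiplications, in the spirit of \cite{OS08}. Let $g$ be a $\kk\ps z$-linear isometry of $A\ps z$ such that
\begin{equation}\label{eq:pencil}
g^{-1}(ga\cdot gb)\in A+zA\qquad\text{for all }a,b\in A .
\end{equation}
Then $W=g(uA[u])$ is a complement of type $(0,1)$, and its solution is
\[
r=\frac{(g(x)\otimes g(y))\gamma}{x-y}.
\]
An equivalence between two solutions of type $(0,1)$ preserves $dz$, so it is a gauge transformation.

Let $A$ be the commutative algebra with basis $1,p,q$ and products $p^2=q$, $pq=1$, $q^2=0$. It is simple, we have $\tau(p)=\tau(q)=0$, and $\tau(ab)$ is a metric. So $A$ is geometrically admissible. Put $\phi=(1+z)^{1/3}$ and $g=\operatorname{diag}(1,\phi,\phi^{-1})$. Then \eqref{eq:pencil} holds, and $r$ is not a rational function.

An automorphism of $A$ preserves $\kk p\oplus\kk q$, the metric, and the cubic form $\tau(a\cdot a^2)$. On $\kk p\oplus\kk q$ this form is the cube of the coefficient of $p$. So $G$ is finite, and all gauge transformations are constant. Hence $r$ is not equivalent to a rational solution.

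\subsection{Rational solutions of unbounded degree}
Let $A$ have the basis $1,h,p_1,\dots,p_m,q_1,\dots,q_m$, where $1$ is the unit and the other non-zero products are
\begin{gather*}
h^2=1,\qquad hp_j=-p_jh=jp_j,\qquad q_jh=-hq_j=jq_j,\\
p_jq_j=1+jh,\qquad q_jp_j=1-jh .
\end{gather*}
Then $\ker\tau$ is spanned by the basis vectors other than $1$. On this space the product is $vw=\beta(v,w)+v\times w$, where $\beta(a,b)=\tau(ab)$ and $\beta(v\times w,v')$ is alternating. So $\beta$ is a metric. The algebra $A$ is a non-commutative Jordan algebra, and it is simple because $A^+$ is a spin factor.

The torus which rescales the pairs $(p_j,q_j)$ is a maximal torus of $\Gamma$, and it fixes $\mu$. A vector fixed by a maximal torus has a closed orbit: its orbit under a Borel subgroup is an orbit of a unipotent group, hence closed, and the flag variety is complete. So $A$ is strongly geometrically admissible by Proposition \ref{prop:adm}.

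On the span of the $p_j$ define $Hp_j=jp_j$ and $Xp_j=p_{j+1}$, where $p_{m+1}=0$. Let $g$ act as $\exp(zX)$ on this span, contragrediently on the span of the $q_j$, and trivially on $1$ and $h$. The product $\times$ depends linearly on $H$, and $g^{-1}Hg=H+zX$. So \eqref{eq:pencil} holds, and $r$ is a rational solution.

Suppose that $r$ is equivalent to a rational solution whose polynomial part has degree at most $b$ in $x$. Then
\[
u^{b+2}A[u]\subseteq\varphi W\subseteq z^bA[u]
\]
for some gauge transformation $\varphi$. Define $K\in\End(A)$ by $\beta(Ka,a')=\tr(L_aL_{a'})$. This operator commutes with $G$, and $Kp_j=(2+2j^2)p_j$. Let $\pi$ be a polynomial in $K$ with $\pi p_j=\delta_{1j}p_1$. Since $\pi$ is constant and commutes with $\varphi$, we have $\pi W\subseteq z^{2b+2}W$. So $g^{-1}\pi g$ has degree at most $2b+2$ in $z$. But $g^{-1}\pi g\,p_1=\exp(-zX)p_1$ has degree $m-1$. Hence
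\[
b\ge\frac{m-3}{2}.
\]
In particular, for $m\ge6$ the solution $r$ is not equivalent to the solution of any Stolin pair.

\begin{thebibliography}{AMSZ22}
\footnotesize

\bibitem[Abe21]{Abe21} R. Abedin, \emph{Geometrization of solutions of the generalized classical Yang-Baxter equation and a new proof of the Belavin-Drinfeld trichotomy}, arXiv:2107.10722.

\bibitem[Abe23]{Abe23} R. Abedin, \emph{Classification of $D$-bialgebra structures on power series algebras}, arXiv:2301.13022.

\bibitem[AMSZ22]{AMSZ} R. Abedin, S. Maximov, A. Stolin, E. Zelmanov, \emph{Topological Lie bialgebra structures and their classification over $\fg\ps x$}, arXiv:2203.01105.

\bibitem[BD82]{BD82} A. Belavin, V. Drinfeld, \emph{Solutions of the classical Yang-Baxter equation for simple Lie algebras}, Funct. Anal. Appl. 16 (1982).

\bibitem[BS59]{BS59} F. van der Blij, T. A. Springer, \emph{The arithmetics of octaves and of the group $G_2$}, Indag. Math. 21 (1959).

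\bibitem[GG21]{GG} M. Goncharov, V. Gubarev, \emph{Double Lie algebras of a nonzero weight}, arXiv:2104.13678.

\bibitem[Gub20]{Gub} V. Gubarev, \emph{Spectrum of Rota-Baxter operators}, arXiv:2006.02654.

\bibitem[Jac68]{Jac68} N. Jacobson, \emph{Structure and representations of Jordan algebras}, Amer. Math. Soc. Colloq. Publ. 39, 1968.

\bibitem[Kem78]{Kem78} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Kne65]{Kne65} M. Knebusch, \emph{Der Begriff der Ordnung einer Jordanalgebra}, Abh. Math. Sem. Univ. Hamburg 28 (1965).

\bibitem[LHL26]{LHL} D. Lu, D. Hou, Y. Lin, \emph{Quasi-triangular Jordan D-bialgebras and extended relative Rota-Baxter operators}, arXiv:2608.08688.

\bibitem[MSZ10]{MSZ10} F. Montaner, A. Stolin, E. Zelmanov, \emph{Classification of Lie bialgebras over current algebras}, Selecta Math. 16 (2010).

\bibitem[OS08]{OS08} A. Odesskii, V. Sokolov, \emph{Pairs of compatible associative algebras, classical Yang-Baxter equation and quiver representations}, Comm. Math. Phys. 278 (2008).

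\bibitem[Pia05]{Pia05} A. Pianzola, \emph{Vanishing of $H^1$ for Dedekind rings and applications to loop algebras}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem[Rac73]{Rac73} M. Racine, \emph{The arithmetics of quadratic Jordan algebras}, Mem. Amer. Math. Soc. 136 (1973).

\bibitem[Sto91a]{Sto91a} A. Stolin, \emph{On rational solutions of Yang-Baxter equation for $\mathfrak{sl}(n)$}, Math. Scand. 69 (1991).

\bibitem[Sto91b]{Sto91b} A. Stolin, \emph{On rational solutions of Yang-Baxter equations. Maximal orders in loop algebra}, Comm. Math. Phys. 141 (1991).

\bibitem[Tit79]{Tit79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, 1979.

\bibitem[Zhe97]{Zhe97} V. Zhelyabin, \emph{Jordan bialgebras and their relation to Lie bialgebras}, Algebra and Logic 36 (1997).

\end{thebibliography}

\end{document}
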